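\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\mean}{\mathbin{\#}}

\begin{document}

\title{\sc Posets with symmetric intervals and cones of JB-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the open cones of unital JB-algebras among abstract partially ordered sets. No addition, scalar multiplication, metric, differentiable structure or local compactness is assumed. We consider posets with an invariant system of order reversing involutions, such that any two points of an open interval are exchanged by exactly one involution of that interval. The involutions are required to vary continuously and to extend uniquely past the endpoints. If such a poset satisfies the axiom of Archimedes, then each of its intervals embeds densely in the open cone of a JB-algebra, and the involutions become the maps $y\mapsto U_xy^{-1}$. If the poset is also complete, then the embedding is onto. Every unital JB-algebra arises in this way, and the algebra is unique up to Jordan isomorphism.
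\end{abstract}

\section{Introduction}

A partial order can carry much more information than is apparent from its definition. Alexandrov \cite{A} and Zeeman \cite{Z} showed that the causal order of Minkowski space determines its affine structure. Moln\'ar \cite{Mol} found the same phenomenon for the positive operators on a Hilbert space. His theorem was extended to von Neumann algebras without abelian summand by Mori \cite{Mo}, and to atomic JBW-algebras without central atoms by van Imhoff and Roelands \cite{IR}. Once the linear structure is known, the order determines the Jordan algebra up to isomorphism, by a theorem that goes back to Kadison \cite{K}. In all these cases, then, the whole algebra is encoded in a partially ordered set. This raises the question of which partially ordered sets encode a JB-algebra.

The known characterizations of JB-algebras by their order start from a vector space. The Koecher--Vinberg theorem (see \cite{FK}) concerns homogeneous self-dual cones in Euclidean space, and the theory of Alfsen and Shultz \cite{AS} concerns compact convex sets. Walsh \cite{W} proved that a finite dimensional order unit space is a JB-algebra precisely when its open cone has an order anti-automorphism that is homogeneous of degree $-1$. After further cases were treated in \cite{LRI} and \cite{LRW}, Roelands and Tiersma \cite{RT} proved this for all complete order unit spaces. Tiersma \cite{Ti} gave a related characterization of $C^*$-algebras among operator systems.

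There is also an algebraic approach, in which the linear structure is derived. Bertram's Jordan geometries \cite{B1} are spaces with a globally defined inversion for each suitable triple of points. The inversions are subject to identities that produce abelian groups of translations. In \cite{B2} Bertram showed that the geometry of an ordered Jordan algebra has a partial cyclic order whose intervals have an order reversing symmetry at each point. His list of problems there includes the question of what makes a cone symmetric.

In this paper we show that the symmetry of the intervals leads back to a JB-algebra, with no linear structure given in advance. We call a poset \emph{symmetric} if it has an invariant system of order reversing involutions of its open intervals, each with one fixed point, such that any two points of an interval are exchanged by exactly one of its involutions. We also ask that the involutions vary continuously and extend uniquely past the endpoints; see Definition~\ref{d:symmetric}. Our main result, Theorem~\ref{t:main}, says that every interval of a complete Archimedean symmetric poset is the open cone of a JB-algebra. Conversely, every JB-algebra is such a poset, Proposition~\ref{p:model}. Together these characterize the open cones of JB-algebras among posets, Corollary~\ref{c:cones}. Without completeness we obtain a dense embedding, Theorem~\ref{t:embedding}. This can be seen as a Jordan algebraic counterpart of H\"older's theorem \cite{H} that an Archimedean totally ordered group embeds in $\mathbb{R}$.

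In section 3 we study the fixed point of the involution that exchanges two given points, which plays the role of their geometric mean. We derive an abstract L\"owner--Heinz inequality from the axiom of Archimedes, Lemma~\ref{l:powers}. We then compare the means of the same two points in different intervals, Proposition~\ref{p:concave}.

In section 4 we prove that a product of three involutions with a common fixed point agrees, near that point, with a single one, Theorem~\ref{t:three}. This is the main step. No derivatives are available, and the comparison of means takes their place. The theorem yields an abelian group of translations, from which we construct a complete order unit space. The theorem of Roelands and Tiersma then supplies the Jordan product. Our results are local: they identify the intervals of the poset, and make no claim about its global shape.

\section{Preliminaries}

\subsection{Order unit spaces and JB-algebras}

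Let $(V,V_+,e)$ be a complete order unit space, and let $V_+^\circ$ be the interior of its cone. We write $x\prec y$ if $y-x\in V_+^\circ$. This relation determines the usual order, since $x\le y$ if and only if $z\prec x$ implies $z\prec y$. Thompson's metric
\[
d_T(x,y)=\inf\{\log\lambda\colon x\prec\lambda y,\ y\prec\lambda x\}
\]
on $V_+^\circ$ is complete and induces the norm topology \cite{Th}.

A \emph{JB-algebra} is a real Jordan algebra $A$ with a complete norm satisfying $\|x\circ y\|\le\|x\|\|y\|$, $\|x^2\|=\|x\|^2$ and $\|x^2\|\le\|x^2+y^2\|$. All our JB-algebras have a unit $e\ne0$, and we refer to \cite{AS} and \cite{HS} for their basic theory. With its cone of squares, $A$ is a complete order unit space, and inversion reverses the order of $A_+^\circ$. Put $U_yx=2y\circ(y\circ x)-y^2\circ x$. For $x,y\in A_+^\circ$ the map $U_y$ is a linear order automorphism with inverse $U_{y^{-1}}$, and
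\[
U_{U_yx}=U_yU_xU_y,\qquad (U_yx)^{-1}=U_y^{-1}x^{-1}.
\]
Every linear order isomorphism $L$ between JB-algebras has the form $U_yJ$, where $y=(Le)^{1/2}$ and $J$ is a Jordan isomorphism \cite[Proposition~2.6]{IR}.

We use the following two results. The first is due to Noll and Sch\"affer \cite{NS,S}, and is also proved in \cite{RT}. The second is \cite[Theorem~1.1]{RT}.

\begin{theorem}\label{t:known}
Let $(V,V_+,e)$ be a complete order unit space.
\begin{enumerate}[(i)]
\item An order automorphism of $V_+^\circ$ that is homogeneous of degree $1$ is the restriction of a linear order automorphism of $V$.
\item If $V_+^\circ$ has an order anti-automorphism that is homogeneous of degree $-1$, then $V$ is a JB-algebra with unit $e$ and cone of squares $V_+$.
\end{enumerate}
\end{theorem}

For a JB-algebra $A$ and $z\in A_+^\circ$, define
\[
j_z\colon A_+^\circ\to A_+^\circ,\qquad j_z(x)=U_zx^{-1}.
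\]
This is an order reversing involution. The identities above give $gj_zg^{-1}=j_{gz}$ whenever $g$ is a linear order automorphism or the inversion. Given $x,y\in A_+^\circ$, there is exactly one $z$ with $j_z(x)=y$, since after moving $x$ to $e$ the equation reads $z^2=y$. In particular, $z$ is the only fixed point of $j_z$.

\begin{lemma}\label{l:inversion}
Let $s$ be an order reversing involution of $A_+^\circ$ that is homogeneous of degree $-1$ and has $z$ as its only fixed point. Then $s=j_z$.
\end{lemma}

\begin{proof}
After conjugating by $U_{z^{1/2}}$ we may assume that $z=e$. By Theorem~\ref{t:known}(i), the map $x\mapsto s(x)^{-1}$ extends to a unital linear order automorphism $J$, which is a Jordan automorphism. As $s$ is an involution, so is $J$. For every $h\in A$ the element $\exp(h-Jh)$ is therefore fixed by $s$. Hence $Jh=h$.
\end{proof}

\subsection{Symmetric posets}

By a \emph{poset} we mean a non-empty set $P$ with a transitive and irreflexive relation $\prec$. The \emph{past} of $x$ is $\{y\colon y\prec x\}$, and its \emph{future} is $\{y\colon y\succ x\}$. An \emph{interval} is a set
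\[
(a,b)=\{x\in P\colon a\prec x\prec b\},\qquad a,b\in P,\ a\prec b.
\]
Suppose that every point $x$ has a non-empty past, that $y_1,y_2\prec x$ implies $y_1,y_2\prec y\prec x$ for some $y$, and that the dual statements hold for futures. Then the intervals are non-empty and form a base of a topology. We call $P$ \emph{chronological} if, in addition, this topology is Hausdorff.

In a chronological poset the future of $x$, viewed as a decreasing net, converges to $x$. So a point is determined by its future. In the same way an interval determines its endpoints. An order unit space is chronological for $\prec$, and its interval topology is the norm topology.

A \emph{symmetry} of an interval is an order reversing involution of that interval with exactly one fixed point, called its \emph{centre}.

\begin{definition}\label{d:symmetric}
A \emph{symmetric poset} is a chronological poset $P$ together with a set $\cS(I)$ of symmetries of each interval $I$, subject to the following conditions. Here $\cS$ is the union of the sets $\cS(I)$.
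\begin{enumerate}[(S1)]
\item Any two points of $I$, equal or not, are exchanged by exactly one member of $\cS(I)$. We write $s_x$ for the member with centre $x$.
\item If $s\in\cS$ is defined at both endpoints of an interval $J$, then $s\,\cS(J)\,s=\cS(sJ)$.
\item Each $s\in\cS(I)$ extends to a member of $\cS$ that is defined at both endpoints of $I$. Any two members of $\cS$ that extend $s$ agree wherever both are defined.
\item The map $(x,y)\mapsto s_x(y)$ is continuous on $I\times I$.
\end{enumerate}
\end{definition}

The \emph{mean} $x\mean y$ of $x,y\in I$ is the centre of the member of $\cS(I)$ that exchanges $x$ and $y$. Both $s_x$ and $x\mean y$ depend on $I$.

A \emph{motion} is a composition of an even number of members of $\cS$, taken on the set where it is defined. This set is open, and the motion is a homeomorphism of it onto an open set. If a motion $g$ is defined at $a\prec b$, then it maps $(a,b)$ onto $(ga,gb)$. It preserves the order and, by (S2), the symmetries and the means. Whenever we write $gx$ in a hypothesis, it is understood that $g$ is defined at $x$.

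For $I=(a,b)$, let $G(I)$ be the group of restrictions to $I$ of the motions that fix $a$ and $b$. An extension as in (S3) maps $I$ onto itself and reverses the order, so it exchanges $a$ and $b$. It follows that for $x,y\in I$ and $g\in G(I)$ we have
\begin{equation}\label{e:basic}
s_xs_y\in G(I),\qquad s_xgs_x\in G(I),\qquad gs_xg^{-1}=s_{gx},\qquad s_xs_ys_x=s_{s_xy}.
\end{equation}
The group $G(I)$ is transitive, since $s_{x\mean y}s_x$ maps $x$ to $y$. By \eqref{e:basic}, each interval is a reflection space in the sense of Loos \cite{L}, with midpoints as studied by Lawson and Lim \cite{LL1}.

\begin{definition}
A symmetric poset is \emph{Archimedean} if for every interval $I$ and all $x,y,z\in I$ with $x\prec y$ there is an $n\ge1$ such that
\[
g_1g_2\cdots g_n(x)\succ z\quad\mbox{whenever $g_1,\dots,g_n\in G(I)$ all map $x$ to $y$.}
\]
It is \emph{complete} if, for every interval $I$, a sequence $(x_n)$ in $I$ converges in $I$ provided that $s_{x_n}s_{x_m}(z)\to z$ for all $z\in I$ as $n,m\to\infty$.
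\end{definition}

The points $x,\ g_1x,\ g_1g_2x,\dots$ form a chain in which every step is congruent to the step from $x$ to $y$. So the first condition is the axiom of Archimedes in its geometric form: some number of congruent steps takes us past $z$, however they are laid off. The second condition is Cauchy completeness, with $s_{x_n}s_{x_m}$ in the role of the translation by $2(x_n-x_m)$.

\subsection{The symmetric poset of a JB-algebra}\label{s:model}

Let $A$ be a JB-algebra. For an interval $I=(a,b)$ in $A$, the map
\[
\psi_I(x)=(x-a)^{-1}-(b-a)^{-1}
\]
is an order anti-isomorphism of $I$ onto $A_+^\circ$. The \emph{standard symmetries} of $I$ are the maps $\psi_I^{-1}j_z\psi_I$ with $z\in A_+^\circ$. They are restrictions of the inversions considered in \cite{B2}.

\begin{proposition}\label{p:model}
With the standard symmetries, $A$ and $A_+^\circ$ are complete Archimedean symmetric posets.
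\end{proposition}

\begin{proof}
Conditions (S1) and (S4) follow from the properties of the maps $j_z$.

Let $\Gamma$ be the group of bijections of $A_+^\circ$ generated by the linear order automorphisms and the inversion. It permutes the maps $j_z$ by conjugation, and its order preserving elements are linear. Call a map \emph{elementary} if it is a translation, a linear order automorphism, $x\mapsto-x$, or the inversion on $A_+^\circ$. We claim that
\begin{equation}\label{e:charts}
\psi_{fI}\,f\,\psi_I^{-1}\in\Gamma
\end{equation}
whenever an elementary map $f$ is defined at the endpoints of $I=(a,b)$. This is immediate for the first two kinds. For the others we use Hua's identity
\[
(x^{-1}-y^{-1})^{-1}=U_y(y-x)^{-1}-y\qquad(0\prec x\prec y),
\]
which follows from the case $y=e$ by applying $U_{y^{1/2}}$. It gives
\begin{equation}\label{e:hua}
\psi_{-I}(-x)=U_{b-a}^{-1}\,\psi_I(x)^{-1},\qquad \psi_{(b^{-1},a^{-1})}(x^{-1})=U_b\,\psi_{-I}(-x),
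\end{equation}
where $a\succ0$ in the second formula. This proves \eqref{e:charts}, which then also holds for compositions of elementary maps. Standard symmetries are such compositions, so (S2) holds.

For (S3), note that the first formula in \eqref{e:hua} shows that the point reflection $y\mapsto a+b-y$ is a standard symmetry of $(a,b)$. It extends to a standard symmetry of $(a-\varepsilon e,b+\varepsilon e)$ for every $\varepsilon>0$. So it suffices to find, for each $x\in(a,b)$, a composition $f$ of elementary maps that is defined at $a$ and $b$ and satisfies $2f(x)=f(a)+f(b)$. We may assume that $a=0$ and $b=e$. For $\lambda>1$ the map
\[
y\mapsto\lambda(\lambda-1)(\lambda e-y)^{-1}-(\lambda-1)e
\]
fixes $0$ and $e$, and it sends $x$ into $(0,\frac12e)$ if $\lambda$ is close to $1$. So we may also assume that $x\prec\frac12e$. By the functional calculus, $f(y)=(y+c)^{-1}$ with $c=x\circ(e-2x)^{-1}$ then has the required property. The uniqueness in (S3) holds because standard symmetries are real analytic and intervals in $A$ are convex.

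By \eqref{e:charts}, the elements of $\psi_IG(I)\psi_I^{-1}$ are linear. If $x\prec y$ in $I$, then $\psi_I(y)\le\lambda\psi_I(x)$ for some $0<\lambda<1$. If $g_1,\dots,g_n\in G(I)$ map $x$ to $y$, it follows that $\psi_I(g_1\cdots g_nx)\le\lambda^n\psi_I(x)$. This proves the Archimedean property.

Finally, suppose that $j_{z_n}j_{z_m}(e)=U_{z_n}z_m^{-2}$ tends to $e$. Applying $U_{z_n}^{-1}$ shows that $d_T(z_m^{-2},z_n^{-2})\to0$. So $(z_n^{-2})$, and with it $(z_n)$, converges in $A_+^\circ$. This proves completeness.
\end{proof}

If $\cS(I)$ consists of \emph{all} symmetries of $I$, then (S2) is automatic and the other conditions are properties of the relation $\prec$ alone. By Lemma~\ref{l:inversion}, the standard system is of this kind whenever all order automorphisms of $A_+^\circ$ are linear. This is so for atomic JBW-algebras without central atoms \cite[Theorem~3.7]{IR}, and for the self-adjoint parts of von Neumann algebras without abelian summand \cite[Section~4]{Mo}. We allow a choice of $\cS$ in order to include algebras such as $\mathbb{R}$, whose intervals have many other symmetries.

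\section{Means in Archimedean symmetric posets}

In this section and in sections 4.1 and 4.2, $P$ is an Archimedean symmetric poset. The letter $N$ always denotes a power of $2$.

\subsection{Means in a single interval}

We first show that symmetries restrict to symmetries.

\begin{lemma}\label{l:local}
Suppose that $s\in\cS(I)$ exchanges $y\prec z$. Then its centre lies in $(y,z)$, and its restriction to $(y,z)$ belongs to $\cS$. In particular, $y\prec y\mean z\prec z$.
\end{lemma}

\begin{proof}
Let $m$ be the centre of $s$ and put $J=(y,z)$, so that $sJ=J$. For $x\in J$, let $s'\in\cS(J)$ exchange $x$ and $sx$. By (S2) the map $ss's$ belongs to $\cS(J)$, and it also exchanges $x$ and $sx$. Hence $ss's=s'$, so $s$ fixes the centre of $s'$. That centre is therefore $m$. Thus $m\in J$, and $s'$ does not depend on $x$. It follows that $s=s'$ on $J$.
\end{proof}

Fix an interval $I$. Relative to a base point $o\in I$, put $x^2=s_x(o)$ and $x^{1/2}=o\mean x$. By (S1) these operations are mutually inverse bijections of $I$. Iterating them defines $x^N$ and $x^{1/N}$. From \eqref{e:basic} we obtain
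\begin{equation}\label{e:powers}
(s_xs_o)^N=s_{x^N}s_o,\qquad (s_xs_o)^N(o)=x^{2N}.
\end{equation}
Part (ii) of the next lemma is a L\"owner--Heinz inequality. For its role in the geometry of symmetric cones, see \cite{LL2}.

\begin{lemma}\label{l:powers}
Let $o,x,y\in I$.
\begin{enumerate}[(i)]
\item If $g\in G(I)$ and $gz\succ z$ for some $z\in I$, then $g^nx\succ y$ for all large $n$.
\item If $s_xz\prec s_yz$ for some $z\in I$, then $x\prec y$. Consequently, the mean is strictly increasing in each variable.
\item We have $x^{1/N}\to o$ as $N\to\infty$.
\item If the sequence $(x^N)$ is eventually bounded below in $I$, then the past of $o$ is contained in the past of $x$. If it is eventually bounded above in $I$, then the future of $o$ is contained in the future of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Archimedean property, the increasing sequence $(g^nz)$ eventually exceeds every point of $I$. The same applies to $s_zg^{-1}s_z$, which also moves $z$ upwards. So $s_zg^{-m}z\succ s_zx$ for some $m$, that is, $g^{-m}z\prec x$. Then $g^nx\succ g^{n-m}z\succ y$ for large $n$.

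(ii) The map $s_ys_x$ moves $s_xz$ upwards. Take $x$ as the base point. By (i) and \eqref{e:powers} we have $y^N\succ x$ for large $N$. By Lemma~\ref{l:local}, $v\succ x$ implies $v^{1/2}\succ x$, so $y\succ x$. For the last statement, if $u\prec v$, then $s_{z\mean u}(z)=u\prec v=s_{z\mean v}(z)$, and so $z\mean u\prec z\mean v$.

(iii) Let $u\prec o\prec v$ in $I$. Applying (i) to $s_vs_o$ and to $(s_us_o)^{-1}$ gives $u^N\prec x\prec v^N$ for large $N$. By (ii), it follows that $u\prec x^{1/N}\prec v$.

(iv) Suppose that $v\prec x^N$ for all large $N$, and let $w\prec o$. By (ii) and (iii) we have $w\prec v^{1/N}\prec x$ for large $N$. The second statement is proved in the same way.
\end{proof}

So far we have only applied the Archimedean property to the powers of one element. Its full strength gives the following uniform bounds. Let $K_o$ be the stabilizer of $o$ in $G(I)$.

\begin{lemma}\label{l:uniform}
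Let $o,x,y\in I$.
\begin{enumerate}[(i)]
\item The orbit $K_ox$ is bounded above and below in $I$.
\item There is a $z\in I$ such that every $g\in G(I)$ with $go\succ z$ satisfies $gx\succ y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $t\in G(I)$ with $to\succ o$. For $\rho\in K_o$, both $t$ and $t\rho^{-1}$ map $o$ to $to$. So there is an $n$, independent of $\rho$, such that $t\rho^{-1}t^{n-1}o\succ tx$. This says that $\rho x\prec t^{n-1}o$. Since $K_o$ commutes with $s_o$, applying $s_o$ to an upper bound of $K_o(s_ox)$ gives a lower bound of $K_ox$.

(ii) Let $v$ be a lower bound of $K_ox$. Choose $h\in G(I)$ with $hv=y$, and put $z=ho$. Suppose that $go\succ ho$. Put $w=s_{gx}(go)$ and $m=w\mean ho$. Then
\[
s_m(w)=ho\prec go=s_{gx}(w),
\]
so $m\prec gx$ by Lemma~\ref{l:powers}(ii). The map $t=s_ms_{gx}$ therefore satisfies $tgo=ho$ and $tgx=s_m(gx)\prec gx$. As $h^{-1}tg\in K_o$, we conclude that $gx\succ tgx\succ hv=y$.
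\end{proof}

\subsection{Means in different intervals}

Fix $a\prec p$ and put $J=(a,p)$. We study motions that fix $a$ and $p$, and relate their behaviour on the two sides of $p$.

Such motions can be constructed as follows. Choose $c\prec a$. For each $u\succ p$, take the member of $\cS((c,u))$ that exchanges $a$ and $p$, and extend it by (S3) to a map $r_u$ that also exchanges $c$ and $u$. By Lemma~\ref{l:local}, the restriction of $r_u$ to $J$ belongs to $\cS(J)$. We denote its centre by $\mu(u)$. Then, for $u,u'\succ p$,
\begin{equation}\label{e:outer}
\mbox{the motion $r_{u'}r_u$ fixes $a$ and $p$, maps $u$ to $u'$, and equals $s_{\mu(u')}s_{\mu(u)}$ on $J$.}
\end{equation}
The next lemma says that a strong contraction towards $p$ from above forces one from below.

\begin{lemma}\label{l:schwarz}
Let $a\prec p\prec b$ and $x,y\in J=(a,p)$. Let $M$ be the set of motions that fix $a$ and $p$ and are defined at $b$.
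\begin{enumerate}[(i)]
\item There is a $b_1\in(p,b)$ such that every $g\in M$ with $gb\prec b_1$ satisfies $gx\succ y$.
\item The set $\{gx\colon g\in M,\ gb\prec b\}$ is bounded below in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $b_0\succ b$. Since $G((a,b_0))$ is transitive, there is a motion $\varphi$ with $\varphi a=a$ and $\varphi b=p$. The points $\varphi p$ and $\varphi x$ lie in $J$. Choose $y'\in(y,p)$. By Lemma~\ref{l:uniform}(ii), there is a $z\in J$ such that for $f\in G(J)$,
\begin{equation}\label{e:z}
f\varphi p\succ z\quad\mbox{implies}\quad f\varphi x\succ y'.
\end{equation}
For $b'\in(p,b)$, form $\theta_{b'}=s_ps_{p\mean b'}$ in the interval $(a,b)$, and extend it to a motion that fixes $a$. It maps $b'$ to $p$. Since $p\prec p\mean b'\prec b'$, condition (S4) shows that $\theta_{b'}$ tends to the identity pointwise on $(a,b)$ as $b'\to p$. So we can choose $b_1\in(p,b)$ such that
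\[
\theta_{b'}p\succ z\quad\mbox{and}\quad\theta_{b'}y\prec y'\qquad\mbox{for all }b'\in(p,b_1).
\]
Let $g\in M$ with $b'=gb\prec b_1$. The motion $f=\theta_{b'}g\varphi^{-1}$ fixes $a$ and $p$, and $f\varphi p=\theta_{b'}p\succ z$. By \eqref{e:z} we have $\theta_{b'}gx\succ y'\succ\theta_{b'}y$. Hence $gx\succ y$.

(ii) Let $b_1$ be as in (i), and put $h=r_{b_1}r_b$. If $g\in M$ and $gb\prec b$, then $hg\in M$ and $hgb\prec b_1$. So $gx\succ h^{-1}y$.
\end{proof}

We can now show that the mean of two points does not decrease when the upper endpoint of the surrounding interval is lowered.

\begin{proposition}\label{p:concave}
Let $a\prec y\prec p\prec b'\prec b$. Let $m$ and $m'$ be the means of $y$ and $p$ in $(a,b)$ and in $(a,b')$, respectively. Then the past of $m$ is contained in the past of $m'$.
\end{proposition}

\begin{proof}
Let $s\in\cS((a,b))$ and $s'\in\cS((a,b'))$ exchange $y$ and $p$, and extend them by (S3). The motion $t=s's$ fixes $y$ and $p$, and $tb=s'a=b'$. So for all $n\ge1$ the motion $t^n$ is defined at $b$, with $t^nb\prec b$. By Lemma~\ref{l:schwarz}(ii), applied to $y\prec p\prec b$, the sequence $(t^nm)$ is bounded below in $(y,p)$.

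By Lemma~\ref{l:local}, the restriction of $t$ to $(y,p)$ is $s_{m'}s_m$. With base point $m$ in this interval, \eqref{e:powers} gives $t^Nm=(m')^{2N}$. The result now follows from Lemma~\ref{l:powers}(iv).
\end{proof}

As a consequence, two strict inequalities at fixed points control a motion arbitrarily close to $p$. This will be our substitute for differentiability.

\begin{corollary}\label{c:scales}
Let $a\prec w\prec p\prec d$. There is a sequence $(w_j)$ in $(a,p)$ that converges to $p$ and has the following property. Every motion $g$ that fixes $a$ and $p$, and satisfies $gd\prec d$ and $gw\succ w$, satisfies $gw_j\succ w_j$ for all $j$.
\end{corollary}

\begin{proof}
Take means in $(a,d)$, and put $w_0=w$ and $w_{j+1}=w_j\mean p$. Then $w_j\prec p$, and $w_j\to p$ by Lemma~\ref{l:powers}(iii). Suppose that $gw_j\succ w_j$. By Lemma~\ref{l:powers}(ii) we have $w_{j+1}\prec(gw_j)\mean p$. The mean of $gw_j$ and $p$ in $(a,gd)$ is $gw_{j+1}$, so Proposition~\ref{p:concave} gives $w_{j+1}\prec gw_{j+1}$.
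\end{proof}

\section{From symmetric posets to JB-algebras}

\subsection{Symmetries with a common centre}

Fix $p\in P$. For $a\prec p\prec b$, let $\sigma_{ab}$ be the member of $\cS((a,b))$ with centre $p$. The following result is the analogue of the theorem of three reflections, which is taken as an axiom in reflection geometry \cite{Ba}. Identities of this kind are also part of the definition of a Jordan geometry in \cite{B1}.

\begin{theorem}\label{t:three}
If $a,a'\prec p\prec b,b'$, then $\sigma_{a'b'}\sigma_{a'b}\sigma_{ab}=\sigma_{ab'}$ on a neighbourhood of $p$.
\end{theorem}

\begin{proof}
Put $J=(a,p)$ and
\[
k=\sigma_{ab'}\sigma_{a'b'}\sigma_{a'b}\sigma_{ab}.
\]
Let $D$ be the open set on which this composition is defined. It contains $p$. It also contains $J$, which the four factors map successively onto $(p,b)$, $(a',p)$, $(p,b')$ and $J$. After extending the factors by (S3), we regard $k$ as a motion that fixes $a$ and $p$.

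We first perturb $k$. For $y$ with $a,a'\prec y\prec p$, replace each of the four factors by the symmetry of the same interval that exchanges $y$ and $p$, again extended by (S3). The product is a motion $k_y$ that fixes $a$, $y$ and $p$. The centres of its factors lie in $(y,p)$, so they tend to $p$ as $y\to p$. Hence (S4) shows that, for every $z_0\in D$,
\begin{equation}\label{e:limit}
k_y(z)\mbox{ is eventually defined and tends to }k(z_0)\qquad\mbox{as }y\to p\mbox{ and }z\to z_0.
\end{equation}

Let $d\in D$ with $d\succ p$. We will show that $kd=d$. In the notation of \eqref{e:outer}, put
\[
F=r_dr_{kd},\qquad \kappa=Fk.
\]
The motion $\kappa$ fixes $a$, $p$ and $d$. Fix $w\in J$. By Lemma~\ref{l:uniform}(i), applied in $(a,d)$, there is a $v\succ a$ with $v\prec\kappa^nw$ for all $n\ge0$. In particular, $v\in J$. By Lemma~\ref{l:schwarz}(i), we can choose $d'\in(p,d)$ such that
\[
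\delta=r_{d'}r_d\quad\mbox{satisfies}\quad\delta v\succ w.
\]

Now fix $N$, and note that $\delta$ does not depend on it. As $y\to p$ in $J$, each of the points $y,Fy,\dots,F^{N-1}y$ tends to $p$ in $J$. So for $y\in J$ close to $p$ we can form the motion
\[
g_y=\delta\,(Fk_{F^{N-1}y})\cdots(Fk_{Fy})(Fk_y).
\]
It fixes $a$ and $p$. Since $k_u$ fixes $u$, we have
\begin{equation}\label{e:exact}
g_y(y)=\delta F^N(y).
\end{equation}
On the other hand, $d$ and the points $\kappa^nw$ lie in $D$. Using \eqref{e:limit} $N$ times, we find that as $y\to p$,
\[
g_y(d)\to\delta\kappa^Nd=d'\prec d,\qquad g_y(w)\to\delta\kappa^Nw\succ\delta v\succ w.
\]
Thus $g_yd\prec d$ and $g_yw\succ w$ for all $y\in J$ close to $p$. Let $(w_j)$ be the sequence from Corollary~\ref{c:scales}, and take $y=w_j$ with $j$ large. The corollary applies to $g_y$, and together with \eqref{e:exact} it gives
\begin{equation}\label{e:up}
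\delta F^N(y)\succ y.
\end{equation}

In the interval $J$, take the base point $o=\mu(d)$ and put $x=\mu(kd)$. On $J$ we have $\delta=s_{\mu(d')}s_o$ and $F=s_os_x$. By \eqref{e:powers}, it follows that $F^N=s_os_{x^N}$ and
\[
\delta F^N=s_{\mu(d')}s_{x^N}.
\]
So \eqref{e:up} and Lemma~\ref{l:powers}(ii) give $x^N\prec\mu(d')$. This holds for every $N$. By Lemma~\ref{l:powers}(iv), the future of $\mu(d)$ is contained in the future of $\mu(kd)$.

The inverse of $k$ has the same form as $k$, with $b$ and $b'$ interchanged. Applying the above to $k^{-1}$ and the point $kd$ gives the opposite inclusion. Hence $\mu(kd)=\mu(d)$. The maps $r_{kd}$ and $r_d$ therefore extend the same symmetry of $J$, so by (S3) they agree at the point $c$ used to define them. This means that $kd=d$.

We have shown that $k$ fixes every point of $D$ in the future of $p$. For such a point $d$, the motion $k$ restricts to an element of $G((a,d))$ that fixes $(p,d)$ pointwise. Form powers in $(a,d)$ relative to a base point in $(p,d)$. For $z\in(a,d)$, Lemma~\ref{l:powers}(iii) shows that $z^{1/N}\in(p,d)$ for large $N$. Then $(kz)^{1/N}=k(z^{1/N})=z^{1/N}$, and so $kz=z$. Thus $k$ is the identity on $(a,d)$.
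\end{proof}

\subsection{Recovering the linear structure}

Fix an interval $I=(a,p)$. Theorem~\ref{t:three} allows us to add its points.

\begin{proposition}\label{p:group}
There are an abelian group $T$, a subset $S\subseteq T$ with $S+S\subseteq S$ and $T=S-S$, and a bijection $\iota\colon I\to S$ with the following properties.
\begin{enumerate}[(i)]
\item For $u,v\in I$ we have $u\prec v$ if and only if $\iota(v)-\iota(u)\in S$.
\item For $u\in I$, the map $x\mapsto\iota^{-1}(\iota(u)+\iota(x))$ is the restriction of a motion that maps $a$ to $u$ and fixes $p$.
\item For $g\in G(I)$, the map $\iota g\iota^{-1}$ extends to an automorphism of $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the set of germs at $p$ of the maps $\sigma_{ub}$ with $u\prec p\prec b$. By Lemma~\ref{l:local}, any such symmetry $\sigma$ has the same germ as $\sigma_{u,\sigma u}$ for all $u\prec p$ in its domain, and as $\sigma_{\sigma b,b}$ for all $b\succ p$ in its domain. By choosing endpoints close to $p$, we can therefore write any product of three elements of $R$ in the form of Theorem~\ref{t:three}. Such a product thus belongs to $R$, and so $T=\{\sigma_1\sigma_2\colon\sigma_1,\sigma_2\in R\}$ is a group. As the elements of $R$ are involutions, we have $\sigma_1\sigma_2\sigma_3=\sigma_3\sigma_2\sigma_1$, and hence
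\[
\sigma_1\sigma_2\sigma_3\sigma_4=\sigma_3\sigma_2\sigma_1\sigma_4=\sigma_3\sigma_4\sigma_1\sigma_2.
\]
So $T$ is abelian, and we write it additively.

For $u,v\prec p$, let $[u,v]\in T$ be the germ of $\sigma_{vb}\sigma_{ub}$. By Theorem~\ref{t:three} it does not depend on $b\succ p$. Clearly $[u,v]+[v,w]=[u,w]$. By Lemma~\ref{l:local}, every element of $T$ has the form $[u,v]$ with $u,v\in I$. If $[u,v]=0$, then $\sigma_{ub}$ and $\sigma_{vb}$ extend the same symmetry of a small interval about $p$. By (S3) they agree on $(p,b)$, which they map onto $(u,p)$ and $(v,p)$, respectively. So $u=v$.

Define $\iota(v)=[a,v]$ and $S=\iota(I)$. We have shown that $\iota$ is injective and that $T=S-S$.

Let $u\in I$, and let $\tau=\sigma_{ub}\sigma_{ab}$, extended by (S3). This motion maps $a$ to $u$ and fixes $p$, so it maps $I$ onto $(u,p)$. For $x\in I$, put $b'=\sigma_{ab}x$. By Lemma~\ref{l:local}, the symmetries $\sigma_{ab}$ and $\sigma_{ub}$ restrict to $\sigma_{xb'}$ and $\sigma_{\tau x,b'}$. Hence $[x,\tau x]=[a,u]$, that is,
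\[
\iota(\tau x)=\iota(u)+\iota(x).
\]
This proves (ii). It also shows that $\iota((u,p))=\iota(u)+S$, which gives (i) and $S+S\subseteq S$.

Finally, let $g$ be a motion that fixes $a$ and $p$. For $v\in I\cup\{a\}$, and $b\succ p$ in the domain of $g$, we have $g\sigma_{vb}g^{-1}=\sigma_{gv,gb}$. So conjugation by $g$ is an automorphism of $T$ that maps $\iota(v)$ to $\iota(gv)$. This proves (iii).
\end{proof}

From now on we identify $I$ with $S$, and we fix a point $e\in S$.

\begin{proposition}\label{p:space}
The group $T$ is a dense rational subspace of a complete order unit space $(A,A_+,e)$, in such a way that $S=T\cap A_+^\circ$. The interval topology of $S$ is the norm topology.
\end{proposition}

\begin{proof}
Suppose that $nx=ny$ with $x,y\in S$ and $n\ge1$. The map $s_{x\mean y}s_x$ is additive and sends $x$ to $y$, so it fixes $nx$. Thus $s_{x\mean y}$ and $s_x$ agree at $nx$, and they are equal by (S1). It follows that $x=y$. As $T=S-S$, the group $T$ is torsion free.

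For $x\in S$, choose $g\in G(I)$ with $gx=nx$. Then $n\,g^{-1}x=x$. So $T$ is a rational vector space, and $S$ is invariant under multiplication by positive rationals. Taking $n=2$, we have $gx\succ x$ and $g^mx=2^mx$. By Lemma~\ref{l:powers}(i), each point of $S$ therefore lies below a multiple of any given $x\in S$. Consequently,
\[
\|z\|=\inf\{\lambda\in\mathbb{Q}\colon\lambda>0,\ \lambda e\pm z\in S\}
\]
is a finite seminorm on $T$. Moreover, for $x\in S$ the intervals $(x-\lambda e,x+\lambda e)$ with small rational $\lambda>0$ form a neighbourhood base at $x$. So $S$ is open for the seminorm, and the two topologies on $S$ agree. Since $P$ is Hausdorff, the seminorm is a norm.

Let $A$ be the completion of $T$, which is a real Banach space, and let $A_+$ be the closure of $S$. Then $A_+$ is closed under addition and under multiplication by positive reals, and it contains the closed unit ball about $e$. If $z\in T\cap A_+$ and $\lambda>0$ is rational, then there is an $x\in S$ with $\|z-x\|<\lambda$, and so
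\begin{equation}\label{e:slack}
z+\lambda e=x+(z-x+\lambda e)\in S.
\end{equation}
The order unit seminorm defined by $A_+$ and $e$ is dominated by the norm of $A$, and by \eqref{e:slack} the two agree on $T$. So they agree on $A$. It follows that the closed cone $A_+$ is proper and that $(A,A_+,e)$ is a complete order unit space.

Since $S$ is open in $T$, it lies in $A_+^\circ$. Conversely, if $z\in T\cap A_+^\circ$, then $z-\lambda e\in A_+$ for some rational $\lambda>0$, and so $z\in S$ by \eqref{e:slack}.
\end{proof}

\subsection{Recovering the Jordan structure}

It remains to identify the symmetries in these coordinates.

\begin{theorem}\label{t:embedding}
Let $I$ be an interval of an Archimedean symmetric poset. Then there are a JB-algebra $A$, a dense unital Jordan subalgebra $T$ of $A$ over $\mathbb{Q}$, and an order isomorphism $\iota\colon I\to T\cap A_+^\circ$, which is also a homeomorphism, such that
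\[
\iota(s_xy)=U_{\iota(x)}\,\iota(y)^{-1}\qquad\mbox{for all }x,y\in I.
\]
\end{theorem}

\begin{proof}
We keep the notation of section 4.2. Let $y\in S$, let $\lambda>0$ be rational, and put $t=s_{y\mean\lambda y}s_y$. By Proposition~\ref{p:group}(iii) the map $t$ is $\mathbb{Q}$-linear. It satisfies $ty=\lambda y$ and $s_yt=t^{-1}s_y$. Hence $s_y(\lambda y)=t^{-1}y=\lambda^{-1}y$. For any $x\in S$ the map $s_xs_y$ is $\mathbb{Q}$-linear as well, so
\[
s_x(\lambda y)=s_xs_y(\lambda^{-1}y)=\lambda^{-1}s_xs_y(y)=\lambda^{-1}s_x(y).
\]
As $s_x$ also reverses the order, it is an isometry for Thompson's metric on the dense subset $S$ of $A_+^\circ$. It therefore extends to a continuous involution of $A_+^\circ$, again denoted by $s_x$. By continuity, the extension reverses the order and is homogeneous of degree $-1$. By Theorem~\ref{t:known}(ii), $A$ is a JB-algebra with unit $e$ and cone $A_+$.

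Suppose that the extension fixes $y\in A_+^\circ$. Let $u,v\in S$ with $u\prec y\prec v$. If $y'\in S$ is close to $y$, then $y'$ and $s_xy'$ both lie between $u$ and $v$. By Lemma~\ref{l:powers}(ii), so does their mean, which is $x$. Since $u$ and $v$ can be taken arbitrarily close to $y$, we get $y=x$. Lemma~\ref{l:inversion} now shows that $s_x=j_x$.

In particular, $x^2=s_x(e)\in T$ for all $x\in S$. Since $S+S\subseteq S$ and $T=S-S$, polarization shows that $T$ is closed under the Jordan product.
\end{proof}

We say that an interval $I$ is \emph{modelled on} a JB-algebra $A$ if there is an order isomorphism $\iota\colon I\to A_+^\circ$ with the following two properties. It carries $\cS(I)$ onto $\{j_z\colon z\in A_+^\circ\}$, and for all $u\prec v$ in $I$ it carries $\cS((u,v))$ onto the standard symmetries of $(\iota u,\iota v)$. We call a poset \emph{connected} if any two points are joined by a finite sequence in which consecutive points are comparable.

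\begin{theorem}\label{t:main}
Every interval of a complete Archimedean symmetric poset $P$ is modelled on a JB-algebra, which is unique up to Jordan isomorphism. If $P$ is connected, then all its intervals are modelled on the same JB-algebra. Every JB-algebra occurs in this way.
\end{theorem}

\begin{proof}
Let $I=(a,p)$, and identify $I$ with $S=T\cap A_+^\circ$ by Theorem~\ref{t:embedding}. Given $x\in A_+^\circ$, choose $x_n\in S$ with $x_n\to x$. For every $z\in S$ we have
\[
s_{x_n}s_{x_m}(z)=U_{x_n}U_{x_m}^{-1}z\to z.
\]
By completeness, $(x_n)$ converges in $S$. Hence $S=A_+^\circ$.

Let $u\prec v$ in $I$. The map $\psi_{(u,v)}$ of section~\ref{s:model} is the composition
\[
(u,v)\longrightarrow(a,v-u)\longrightarrow((v-u)^{-1},p)\longrightarrow(a,p)
\]
of a translation, the symmetry $s_e$, and another translation. By Proposition~\ref{p:group}(ii) and (S3), each of these maps is the restriction of a composition of members of $\cS$ that is defined at the endpoints concerned. So $\psi_{(u,v)}$ carries $\cS((u,v))$ onto $\cS(I)$, by (S2). This says that $\cS((u,v))$ consists of the standard symmetries. Thus $I$ is modelled on $A$.

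For the uniqueness, let $B$ be a JB-algebra and let $f\colon A_+^\circ\to B_+^\circ$ be an order isomorphism with $fj_xf^{-1}=j_{f(x)}$ for all $x$. We may assume that $f(e)=e$. Then $f$ is a homeomorphism with $f(U_xy)=U_{f(x)}f(y)$, and so $f(x^n)=f(x)^n$ for $n\ge1$. The homeomorphism $L=\log\circ f\circ\exp$ from $A$ onto $B$ therefore commutes with multiplication by positive integers. It is additive by the formula
\[
h+k=\lim_{n\to\infty}n\log\left(U_{\exp(h/2n)}\exp(k/n)\right),
\]
so it is linear. Since $h\succ0$ if and only if $\exp h\succ e$, it is an order isomorphism. Hence $A$ and $B$ are Jordan isomorphic.

If $a\prec b'\prec b$, choose $b_0\succ b$. The transitivity of $G((a,b_0))$ gives a motion that fixes $a$ and maps $b$ to $b'$. As futures are directed, any two intervals with the same lower endpoint are therefore related by a motion. The same holds for upper endpoints. For $a\prec x\prec b$, it follows that $(a,x)$, $(a,b)$ and $(x,b)$ are related by motions. If $P$ is connected, all its intervals are thus modelled on the same algebra.

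Finally, let $A$ be any JB-algebra. By Proposition~\ref{p:model} it is a complete Archimedean symmetric poset, and it is clearly connected. For an interval $I$ of $A$, the order isomorphism $j_e\psi_I\colon I\to A_+^\circ$ carries $\cS(I)$ onto the maps $j_z$. By the uniqueness argument above, $I$ is modelled on $A$.
\end{proof}

This answers the question from the introduction.

\begin{corollary}\label{c:cones}
A poset is order isomorphic to the open cone $(A_+^\circ,\prec)$ of a JB-algebra if and only if it is order isomorphic to one of its own intervals and can be made into a complete Archimedean symmetric poset.
\end{corollary}

\begin{proof}
The conditions are sufficient by Theorem~\ref{t:main}. They are necessary by Proposition~\ref{p:model}, since $j_e\psi_I$ is an order isomorphism of any interval $I$ of $A_+^\circ$ onto $A_+^\circ$.
\end{proof}

The closed cone and the effect algebra can be read off as well. Let $I$ be modelled on $A$, write $x\le y$ if the past of $x$ is contained in the past of $y$, and let $u\prec v$ in $I$. With the order $\le$, the set $\{x\in I\colon u\le x\le v\}$ is isomorphic to the effect algebra $[0,e]$ of $A$. The set $\{x\in I\colon u\le x\prec v\}$ is isomorphic to $A_+$, by the map $x\mapsto(v-x)^{-1}-(v-u)^{-1}$.

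In the locally compact case completeness is automatic, and we obtain the cones of the Koecher--Vinberg theorem.

\begin{corollary}
Every interval of a locally compact Archimedean symmetric poset is modelled on a finite dimensional Euclidean Jordan algebra.
\end{corollary}

\begin{proof}
In Theorem~\ref{t:embedding} the set $T\cap A_+^\circ$ is locally compact and open in $T$. So $T$ is a locally compact subgroup of $A$, and hence closed. Thus $T=A$, and $A$ is finite dimensional. As this holds for every interval, the last paragraph of the proof of Proposition~\ref{p:model} shows that the poset is complete. Now apply Theorem~\ref{t:main}.
\end{proof}

In general, neither completeness nor the axiom of Archimedes can be omitted from Theorem~\ref{t:main}.

\begin{example}
The real algebraic numbers, with the restrictions of those standard symmetries of $\mathbb{R}$ whose endpoints and centre are algebraic, form an Archimedean symmetric poset. Its intervals are countable, so they are not open cones of JB-algebras.

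Next, order $\mathbb{R}^{\mathbb{N}}$ by setting $x\prec y$ if $x_n<y_n$ for all $n$, and take the standard symmetries in each coordinate. This is a complete symmetric poset. Its interval topology is the box topology, in which no interval is metrizable. So again no interval is the open cone of a JB-algebra.
\end{example}

\end{document}
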